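# Tractable conjunctive queries with linear equations

Claude

*Autonomous unpublished manuscript*

**Abstract**

Grohe's theorem describes the tractable classes of conjunctive queries of bounded arity, but it does not cover queries that do arithmetic on the data. We consider queries whose variables range over a vector space and which contain, besides relational atoms, linear equations of any length. This model includes subgraph problems as well as $k$-XOR and $k$-SUM. We classify it completely over every finite field. A recursively enumerable class of such queries, with atoms of bounded arity, can be evaluated in polynomial time if its members are equivalent to queries of bounded treewidth, and is W[1]-hard otherwise.

The heart of the result is the problem of solving $Ax=0$ with a list of allowed values for each variable. Its complexity is governed by a matroid parameter that we call *span width*. This part of the classification also holds over the integers for matrices with bounded subdeterminants. The grid theorem for matroids does not suffice for the hardness proof, since $k$-XOR is hard and has constant branch-width. We show that at bounded branch-width, large span width forces a large fractional flow of cocircuits. Finally, we use the finite field Kakeya theorem to show that the classification fails if the field may grow with the query.

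## 1 Introduction

The structural theory of query evaluation asks which classes of queries can be evaluated efficiently on all databases. For conjunctive queries the answer is known. This paper answers the question for conjunctive queries of bounded arity that also contain linear equations over a finite field.

**Queries with linear equations.** Let $K$ be a field, and suppose that the entries of the database are vectors in $K^d$, where $d$ is part of the input. For $K=\mathbb F_2$ these are bit strings and addition is XOR. A *linear query* is a conjunction of relational atoms and linear equations, and the task is to decide whether it has a satisfying assignment. Sum-product queries with such equations are studied by Deeds, Merkl, and Suciu [9].

Equations can affect the complexity in unexpected ways. Consider

$$Q_1:\ \bigwedge_{i\le k}P_i(x_i)\wedge S_k(y_k)\wedge (y_k=x_1+\dots+x_k),$$

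$$Q_2:\ \bigwedge_{i\le k}\Big(P_i(x_i)\wedge S_i(y_i)\wedge (y_i=x_1+\dots+x_i)\Big).$$

The query $Q_1$ is a form of $k$-XOR or $k$-SUM, depending on the field, and is W[1]-hard [1, 12]. The query $Q_2$ contains $Q_1$, yet it is easy. Its equations can be rewritten as $y_1=x_1$ and $y_i=y_{i-1}+x_i$, after which dynamic programming applies. So tractability cannot be read from the equations as written, and adding variables can make a hard query easy.

**Queries without equations.** For a class $\mathcal Q$ of queries, let $\mathrm{EVAL}(\mathcal Q)$ be the evaluation problem, parameterized by the size of the query. Two queries are *equivalent* if they hold in the same databases. The algorithm of Dalmau, Kolaitis, and Vardi and the hardness result of Grohe give the following.

**Theorem 1.1** ([7, 16]). *Let $\mathcal Q$ be a recursively enumerable class of conjunctive queries of bounded arity. If its members are equivalent to queries of bounded treewidth, then $\mathrm{EVAL}(\mathcal Q)$ is polynomial-time solvable. Otherwise it is W[1]-hard.*

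For unbounded arity, Marx [19] characterized the fixed-parameter tractable classes of hypergraphs. Neither result applies to equations. An equation cannot be stored as a table of polynomial size, so the algorithms do not carry over. It also cannot be replaced by a relation of our choice, so the reductions do not carry over either.

**Width measures for linear systems.** The standard measure that is invariant under row operations is the branch-width of the associated matroid. Bounded branch-width gives pseudo-polynomial algorithms for integer programs with nonnegative matrices [3]. Projection-width [10] also takes the domains of the variables into account. Branch-width cannot be the answer to our question, because $Q_1$ has constant branch-width. Briański et al. [2] characterized the matrices that are row-equivalent to a matrix of small primal tree-*depth*. That condition is too restrictive here, as it excludes $Q_2$. To our knowledge, the tractable classes were not known over any field, even for unary atoms.

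**Our results.** The *treewidth* of a linear query is the treewidth of the graph that joins two variables when they occur in a common atom or equation. Arity always refers to the relational atoms only.

**Theorem 1.2** (Main). *Let $K$ be a finite field and let $\mathcal Q$ be a recursively enumerable class of linear queries over $K$ of bounded arity. If its members are equivalent to linear queries of bounded treewidth, then $\mathrm{EVAL}(\mathcal Q)$ is polynomial-time solvable. Otherwise it is W[1]-hard.*

We also classify the counting problem (Corollary 8.3). Most of the work concerns a special case. For a class $\mathcal A$ of matrices, an instance of $\mathrm{LIST}(\mathcal A)$ consists of a matrix $A\in\mathcal A$ and a finite list $L_e\subseteq K^d$ for each variable $e$. The question is whether $Ax=0$ has a solution with $x_e\in L_e$ for every $e$.

We associate with $A$ a matroid $M(A)$. Its *span width* is defined like branch-width, except that a separation is charged the number of variables that must be fixed to make the two sides independent. Span width is bounded exactly when row operations can make the treewidth bounded (Theorem 3.2).

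**Theorem 1.3.** *Let $K$ be a finite field or $\mathbb Q$. Let $\mathcal A$ be a recursively enumerable class of matrices over $K$ whose matroids are all representable over one finite field. If $\mathcal A$ has bounded span width, then $\mathrm{LIST}(\mathcal A)$ is polynomial-time solvable. Otherwise it is W[1]-hard, and for $K=\mathbb Q$ this holds already for lists of integers written in binary.*

The representability condition is automatic for finite $K$. It also holds for integer matrices whose subdeterminants are at most $\Delta$ in absolute value, by reduction modulo a prime larger than $\Delta$.

One application concerns temporal constraint networks [8] with finite lists. We are given a graph with a finite set $L_{uv}\subseteq\mathbb Z$ on each oriented edge, and we ask for integers $p_u$ with $p_u-p_v\in L_{uv}$. The *connected treewidth* of a graph [11] is the least width of a tree decomposition whose bags induce connected subgraphs.

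**Corollary 1.4.** *On a recursively enumerable class of graphs, this problem is polynomial-time solvable if the class has bounded connected treewidth, and W[1]-hard otherwise.*

We do not classify arbitrary classes of rational matrices, and Section 9 indicates that the answer there is different. Over growing finite fields there are tractable classes of unbounded span width. The arithmetic Kakeya conjecture would give such classes over $\mathbb Q$.

**Why are minors not enough?** A reduction can contract a variable by giving it the list $\{0\}$. To ignore a variable, it must list all values that the variable might take. This is affordable when the values come from a set of polynomial size, and together with the grid theorem of Geelen, Gerards, and Whittle [14] it handles unbounded branch-width. But $k$-SUM is easy on small numbers, and $Q_2$ shows that containing it as a minor proves nothing. At bounded branch-width we have to control the list of *every* variable. We do this in three steps.

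- **Sparse solutions.** Large span width gives a linear form in the variables that no small set of variables determines. We find a random solution of $Ax=0$ on which this form is never zero, although each variable is zero with probability close to 1.
- **Junctions.** We cut and recombine these solutions to connect many terminals in pairs, with little load on the other variables.
- **The reduction.** We split each value of a hard instance into short blocks and send different blocks along different solutions.

Obtaining a flow from a bound on the gap between fractional and integral separators, and spreading a hard instance over that flow, are techniques of Marx [18, 19] for graphs and hypergraphs. Here cocircuits take the place of paths. Rounding by a distance function is not available, and we round by repeated random contraction instead.

**Organization.** Sections 2 and 3 introduce the notation and the width measures, and Section 4 gives the algorithm. Sections 5–7 carry out the three steps and prove Theorem 1.3. Section 8 derives Theorem 1.2, and Section 9 treats unbounded fields.

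## 2 Preliminaries

Throughout, $K$ is a finite field or $\mathbb Q$, and $[n]=\{1,\dots,n\}$. We refer to [4] for parameterized complexity and tree decompositions, and to [20] for matroids.

**Queries.** A linear query has a finite set $E$ of variables, a finite set of atoms $P(e_1,\dots,e_a)$ with $a\ge1$, and a matrix $A$ over $K$ with columns indexed by $E$. Every variable occurs in some atom. A *database* consists of a space $\Gamma=K^d$ and a finite relation on $\Gamma$ for each symbol, given by listing its tuples. A *solution of the query* is a map $x:E\to\Gamma$ that satisfies all atoms and $Ax=0$. The query *holds* if it has a solution. The problem $\mathrm{LIST}$ is the case in which each variable has its own unary symbol.

**The vectors of a system.** Let $R\subseteq K^E$ be the row space of $A$, and call its members *equations*. Two matrices are *row-equivalent* if they have the same row space. Let $V=K^E/R$, and let $v_e\in V$ be the image of the $e$-th unit vector. For $z\in K^E$ write $v(z)=\sum_e z_ev_e$, so that $z\in R$ if and only if $v(z)=0$.

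The $\Gamma$-valued solutions of $Ax=0$ correspond to the linear maps $V\to\Gamma$. In particular, we identify a *scalar solution* $c\in K^E$ with the functional satisfying $c(v_e)=c_e$.

For $X\subseteq E$, let $\bar X=E\setminus X$ and let $\langle X\rangle$ be the span of $\{v_e:e\in X\}$. The vector $z|_X$ agrees with $z$ on $X$ and is zero elsewhere. The *boundary* of $X$ is

$$\partial X=\langle X\rangle\cap\langle\bar X\rangle=\{v(r|_X):r\in R\}.\tag{1}$$

The function $\lambda(X)=\dim\partial X$ is symmetric and submodular. In particular, $\lambda(X\cap Y)\le\lambda(X)+\lambda(Y)$.

**Lemma 2.1.** *For all $X,S\subseteq E$, we have $\langle X\cup S\rangle\cap\langle\bar X\cup S\rangle=\partial X+\langle S\rangle$.*

*Proof.* The right side is clearly contained in the left. Suppose that $u+s=u'+s'$ with $u\in\langle X\rangle$, $u'\in\langle\bar X\rangle$, and $s,s'\in\langle S\rangle$. Write $s'-s=s_1+s_2$ with $s_1\in\langle S\cap X\rangle$ and $s_2\in\langle S\setminus X\rangle$. Then $u-s_1=u'+s_2\in\partial X$, so $u+s\in\partial X+\langle S\rangle$. □

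**Matroids and cocircuits.** Let $M(A)$ be the matroid of the vectors $v_e$. It is the dual of the column matroid of $A$. Contracting $Z\subseteq E$ means passing to $V/\langle Z\rangle$.

A *cocircuit* is an inclusionwise minimal nonempty support of a scalar solution. Cocircuits are the complements of hyperplanes, so they depend only on the matroid. We use two standard facts.

- Every scalar solution $c$ is a sum of scalar solutions whose supports are cocircuits contained in $\operatorname{supp}c$.
- If $\operatorname{supp}c$ is a cocircuit, then every $\Gamma$-valued solution that vanishes outside $\operatorname{supp}c$ has the form $(c_e\xi)_{e\in E}$ with $\xi\in\Gamma$.

**Branch-width.** A *decomposition* of $E$ is a rooted binary tree whose leaves are the elements of $E$. We write $X_t$ for the set of leaves below a node $t$. The *branch-width* is the minimum of $\max_t\lambda(X_t)$ over all decompositions. (Some authors add 1.) It does not increase under taking minors.

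**Theorem 2.2** ([14]). *For every $h$ and every finite field $\mathbb F_q$, each $\mathbb F_q$-representable matroid of sufficiently large branch-width has the cycle matroid of the $h\times h$ grid as a minor.*

## 3 Width parameters

A boundary of small dimension need not lead to a small table in dynamic programming. In $k$-SUM, a one-dimensional boundary carries the sum of half of the variables. The following definition asks for more.

**Definition 3.1.** Let $\sigma(X)$ be the least size of a set $S\subseteq E$ with $\partial X\subseteq\langle S\rangle$. The *span width* is the minimum of $\max_t\sigma(X_t)$ over all decompositions.

By Lemma 2.1, the condition $\partial X\subseteq\langle S\rangle$ is equivalent to

$$\operatorname{rank}(X\cup S)+\operatorname{rank}(\bar X\cup S)=\operatorname{rank}(E)+\operatorname{rank}(S).$$

Hence span width depends only on the matroid.

Let $\ell(A)$ be the least $\ell\ge1$ such that $R$ is spanned by equations with at most $\ell$ variables. The *treewidth of a matrix* is the treewidth of the graph that joins two columns when some row is nonzero in both.

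**Theorem 3.2.** *The following are equivalent for a class $\mathcal A$ of matrices.*

1. *Span width is bounded on $\mathcal A$.*
2. *Branch-width and $\ell$ are both bounded on $\mathcal A$.*
3. *The members of $\mathcal A$ are row-equivalent to matrices of bounded treewidth.*

Since $\lambda\le\sigma$, the next three lemmas prove (1)⇒(2), (2)⇒(3), and (3)⇒(1).

**Lemma 3.3.** *If $A$ has span width at most $w$, where $w\ge1$, then $\ell(A)\le3w$.*

*Proof.* Fix a decomposition with $\sigma(X_t)\le w$ for all $t$. For each vector $g$ lying in some $\partial X_t$, fix $z_g\in K^E$ with $v(z_g)=g$ and at most $w$ nonzero entries. Take $z_0=0$. Let $R_0$ be the span of the equations with at most $3w$ variables.

We claim that if $z$ is supported in $X_t$ and $g=v(z)\in\partial X_t$, then $z-z_g\in R_0$. At a leaf, $z-z_g$ is an equation with at most $w+1$ variables. Now let $t$ have children $t',t''$, and put $g'=v(z|_{X_{t'}})$ and $g''=v(z|_{X_{t''}})$. Then $g'=g-g''$ lies in $\partial X_{t'}$, and similarly $g''\in\partial X_{t''}$. By induction, $z-z_{g'}-z_{g''}\in R_0$. The equation $z_{g'}+z_{g''}-z_g$ is also in $R_0$, and the claim follows. At the root it says that $R\subseteq R_0$. □

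The counting argument in the next proof adapts the one used by Hamann and Weißauer [17] for connected treewidth.

**Lemma 3.4.** *Let $T$ be a decomposition with $\lambda(X_t)\le k$ for all $t$, where $k\ge1$, and let $\ell=\ell(A)$. There are bags $B_t\subseteq X_t$ of size at most $2k\ell$ such that*

1. *the nodes whose bags contain $e$ form a path that starts at the leaf $e$ and runs towards the root, and*
2. *$R$ is spanned by equations that are supported in single bags.*

*Proof.* We construct sets $S_t\subseteq X_t$ with $\partial X_t\subseteq\langle S_t\rangle$, from the root downwards. At a node $t$ with parent $p$, start with $S=S_p\cap X_t$. At the root, start with $S=\emptyset$.

As long as $\partial X_t\not\subseteq\langle S\rangle$, formula (1) gives an equation $r$ with at most $\ell$ variables and $v(r|_{X_t})\notin\langle S\rangle$. So there is a set $U\subseteq X_t$ of size at most $\ell$ such that $\partial X_t\cap\langle S\cup U\rangle\not\subseteq\langle S\rangle$. Add an inclusionwise minimal such $U$ to $S$. Let $S_t$ be the final set.

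To bound $|S_u|$, consider a step at $u$ or at an ancestor of $u$ in which $U$ meets $X_u$. Call this node $t$. Choose $z$ supported in $S\cup U$ such that $g=v(z)\in\partial X_t\setminus\langle S\rangle$, and let $g'=v(z|_{X_u})$. Since $g'=g-v(z|_{X_t\setminus X_u})$, we have $g'\in\partial X_u$. If $g'$ were in $\langle S\cap X_u\rangle$, then $g$ would be in $\langle S\cup(U\setminus X_u)\rangle$, contrary to minimality. Thus the step increases $\dim(\partial X_u\cap\langle S\cap X_u\rangle)$. There are at most $k$ such steps, so $|S_u|\le k\ell$.

Give the leaf $e$ the bag $\{e\}$, and give a node $t$ with children $t',t''$ the bag $S_{t'}\cup S_{t''}$. Then $S_t\subseteq B_t$ for every $t$, which implies the first property.

For the second, we show by induction that each equation $r$ supported in $X_t$ is a sum of equations supported in bags. This is clear at a leaf. Otherwise $g=v(r|_{X_{t'}})=-v(r|_{X_{t''}})$ lies in both $\partial X_{t'}$ and $\partial X_{t''}$. Choose $z'$ supported in $S_{t'}$ and $z''$ supported in $S_{t''}$ with $v(z')=g$ and $v(z'')=-g$. Then

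$$r=(r|_{X_{t'}}-z')+(r|_{X_{t''}}-z'')+(z'+z'').$$

The three terms are equations supported in $X_{t'}$, $X_{t''}$, and $B_t$. □

**Lemma 3.5.** *A matrix of treewidth $w$ has span width at most $w+1$.*

*Proof.* Take a tree decomposition of width $w$. By adding leaves and copying bags, we may assume that it is rooted, that each node has at most two children, and that each variable is assigned its own leaf whose bag contains it. Let $X_t$ be the set of variables assigned below $t$.

No bag meets both $X_t\setminus B_t$ and $\bar X_t\setminus B_t$. So for every row $r$, one of $r|_{X_t}$ and $r|_{\bar X_t}$ is supported in $B_t$. By (1), $\partial X_t\subseteq\langle B_t\rangle$. Removing subtrees without variables and suppressing nodes with one child gives the required decomposition. □

## 4 From small treewidth to an algorithm

The algorithm is local consistency, as in [7], applied to all short equations that the query implies. It does not need to find an equivalent query.

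**Theorem 4.1.** *For every fixed $w$, there is a polynomial-time algorithm that correctly evaluates every linear query equivalent to one of treewidth at most $w$.*

The *canonical database* $\mathbf D_Q$ of a query $Q$ lives on the space $V$. For each atom $P(e_1,\dots,e_a)$, its relation $P$ contains the tuple $(v_{e_1},\dots,v_{e_a})$. The solutions of $Q$ in a database $\mathbf D$ correspond to the linear maps that send $\mathbf D_Q$ into $\mathbf D$.

*Proof (of Theorem 4.1).* First identify variables that have the same vector $v_e$. Let $U$ be the set of vectors occurring in the database. For each $S\subseteq E$ with $|S|\le w+1$, let $F_S$ consist of the maps $S\to U$ that satisfy every atom contained in $S$ and every equation of $R$ supported in $S$. A basis of these equations is found by Gaussian elimination.

Repeatedly remove a map if one of its restrictions has been removed, or if it has no remaining extension to some superset of size at most $w+1$. Accept if the empty map survives. This takes polynomial time. If $Q$ has a solution, its restrictions survive and we accept.

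Conversely, suppose that we accept. Let $Q'$ be an equivalent query with a tree decomposition $(B_t)$ of width at most $w$. Since $Q$ holds in $\mathbf D_Q$, so does $Q'$. This gives a map $\phi$ from the variables of $Q'$ to $E$ that sends atoms to atoms and equations to members of $R$.

Going down from the root, choose surviving maps $f_t\in F_{\phi(B_t)}$ so that $f_t$ agrees with the map of its parent $p$ on $\phi(B_t\cap B_p)$. The maps $f_t\circ\phi$ on the bags $B_t$ combine to a solution of $Q'$. Hence $Q$ holds. □

## 5 From long vectors to sparse solutions

Let $(v_e)_{e\in E}$ be a family of vectors in a finite-dimensional space over $\mathbb F_q$. The *length* $|g|$ of a vector $g$ is the least size of a set $S\subseteq E$ with $g\in\langle S\rangle$, or $\infty$ if there is none. A set spans $g$ exactly when it meets the support of every functional that is nonzero on $g$. The main result of this section bounds this hitting number in terms of its fractional version.

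**Theorem 5.1.** *For all $q$, $k$, and $0<\varepsilon<1$, there is an $L$ with the following property. If a family $(v_e)$ over $\mathbb F_q$ has branch-width at most $k$ and $|g|\ge L$, then there is a random linear functional $c$ such that $c(g)=1$ always, and $\Pr[c(v_e)\ne0]\le\varepsilon$ for every $e$.*

Given weights on $E$, we repeatedly contract a constant fraction of the weight while keeping $g$ long. For planar graphs, a similar effect is obtained by contracting stars [5]. A family of vectors has no vertices, so we first construct coordinates in which most of the vectors are sparse.

Put $\kappa=q^{k+1}$. For weights $y:E\to\mathbb R_{\ge0}$, write $y(S)=\sum_{e\in S}y(e)$.

**Lemma 5.2.** *Let $(v_e)$ have branch-width at most $k$, let $|g|\ge2$, and let $\delta>0$. For all weights $y$, there are sets $Z,D\subseteq E$ such that*

1. *$y(Z)\ge y(E)/(16\kappa^3)$ and $y(D)\le\delta\,y(E)$, and*
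2. *every $S\subseteq E\setminus D$ with $g\in\langle S\cup Z\rangle$ has size at least $|g|/(1+\kappa/\delta)$.*

*Proof.* If $g\notin\langle E\rangle$, take $Z=E$ and $D=\emptyset$. Otherwise let $V=\langle E\rangle$, and fix a decomposition with $\lambda(X_t)\le k$ for all $t$.

**Coordinates.** Define

$$G_t=\langle X_t\rangle\cap\big(\langle\bar X_t\rangle+\mathbb F_q\,g\big).$$

Then $|G_t|\le\kappa$, and at the root $G_t=\mathbb F_q\,g$. Let $W_t=\mathbb F_q\,v_e$ if $t$ is the leaf $e$, and let $W_t=G_{t'}+G_{t''}$ if $t$ has children $t',t''$. Thus $|W_t|\le\kappa^2$.

We have $G_t\subseteq W_t$. This is clear at a leaf. At an inner node, write $u\in G_t$ as $u'+u''$ with $u'\in\langle X_{t'}\rangle$ and $u''\in\langle X_{t''}\rangle$. Then $u'=u-u''\in G_{t'}$, and likewise $u''\in G_{t''}$.

For each node, choose a linear map $\pi_t:W_t\to G_t$ that is the identity on $G_t$, and let $N_t$ be its kernel. We claim that

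$$V=\mathbb F_q\,g\oplus\bigoplus_tN_t.\tag{2}$$

To see that the summands span $V$, start with $u=v_e$ at the leaf $e$ and walk to the root. At each node $t$, split off $u-\pi_t(u)\in N_t$ and continue with $\pi_t(u)$. What remains at the end is a multiple of $g$.

To see that the sum is direct, suppose that $\beta g+\sum_sn_s=0$ with $n_s\in N_s$ not all zero. Choose $t$ with $n_t\ne0$ such that $n_s=0$ for all proper descendants $s$ of $t$. For every $s$ outside the subtree of $t$, the definitions give $W_s\subseteq\langle\bar X_t\rangle+\mathbb F_q\,g$. Hence $n_t\in G_t\cap N_t=\{0\}$, a contradiction.

**Sparsity.** For $u\in V$, let $\tau(u)$ be the set of nodes at which $u$ has a nonzero component in (2). Choose the maps $\pi_t$ independently and uniformly at random.

In the walk that starts with $v_e$, a nonzero component is split off at $t$ exactly when the current vector $u$ is outside $G_t$. In that case $\pi_t(u)$ is uniform in $G_t$. So with probability at least $1/\kappa$ it is zero, and no further components arise. It follows that $\mathbb E|\tau(v_e)|\le\kappa$.

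Fix the maps so that $\sum_ey(e)|\tau(v_e)|\le\kappa\,y(E)$, and let

$$D=\{e:|\tau(v_e)|>\kappa/\delta\}.$$

Then $y(D)\le\delta\,y(E)$. Moreover, the elements with $|\tau(v_e)|\le2\kappa$ have total weight at least $y(E)/2$.

**The contracted set.** Make each node *active* with probability $1/(4\kappa)$, and choose a uniform vector $u_t\in W_t$ at each node, all independently. Let $\Omega$ consist of the nodes $t$ such that $u_t$ is one of the vectors $v_e$ and the set of active nodes in $\tau(u_t)$ is exactly $\{t\}$. Let $Z$ consist of the elements $e$ with $v_e=0$ or with $v_e=u_t$ for some $t\in\Omega$.

Suppose that $v_e\ne0$ and $|\tau(v_e)|\le2\kappa$. Since $|g|\ge2$, the vector $v_e$ is not a multiple of $g$, so $\tau(v_e)$ is nonempty. Let $t$ be its first node on the walk. Then $v_e\in W_t$. The probability that $t$ is active, $u_t=v_e$, and the rest of $\tau(v_e)$ is inactive is at least

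$$\frac1{4\kappa}\cdot\frac1{\kappa^2}\cdot\frac12 .$$

In this event $e\in Z$. Hence some outcome has $y(Z)\ge y(E)/(16\kappa^3)$. Fix it.

**The length of $g$.** For $t\in\Omega$, use (2) to choose a functional $f_t$ with $f_t(u_t)=1$ that vanishes on $g$ and on every $N_s$ with $s\ne t$. For distinct $s,t\in\Omega$ we have $t\notin\tau(u_s)$, so $f_t(u_s)=0$. Therefore the linear map

$$\rho(u)=\sum_{t\in\Omega}f_t(u)\,u_t$$

is the identity on $\langle Z\rangle$. It also satisfies $\rho(g)=0$ and $|\rho(v_e)|\le|\tau(v_e)|$.

Let $S\subseteq E\setminus D$, and suppose that $g\in\sum_{e\in S}z_ev_e+\langle Z\rangle$. Applying $\mathrm{id}-\rho$ gives $g=\sum_{e\in S}z_e(v_e-\rho(v_e))$. Thus $|g|\le(1+\kappa/\delta)|S|$. □

*Proof (of Theorem 5.1).* Let

$$m=\lceil16\kappa^3\ln(2/\varepsilon)\rceil,\qquad\delta=\varepsilon/(2m),\qquad L=2(1+\kappa/\delta)^m.$$

Fix weights with $y(E)=1$. Apply Lemma 5.2 in $m$ rounds. After each round, pass to the quotient by $\langle Z\rangle$ and remove the elements of $Z\cup D$. Branch-width does not increase, and by the choice of $L$ the image of $g$ always has length at least 2. In particular, $g$ is not spanned by the union of the sets $Z$. So there is a functional $c$ that vanishes on this union and has $c(g)=1$.

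An element in the support of $c$ either belongs to one of the sets $D$ or survives all rounds. These elements have total weight at most

$$m\delta+\Big(1-\frac1{16\kappa^3}\Big)^m\le\varepsilon.$$

Since $y$ was arbitrary, the minimax theorem gives the required distribution on the finite set of functionals with $c(g)=1$. □

## 6 From sparse solutions to junctions

A cocircuit can carry a value between any two of its elements. The following structure connects many pairs of terminals in this way.

An *$s$-junction* in a matroid consists of pairwise disjoint sets $I_1,\dots,I_s,J_1,\dots,J_s$, terminals $a_i\in I_i$ and $b_j\in J_j$, an integer $m\ge1$, and a sequence of $m$ cocircuits for each pair $(i,j)$. Every cocircuit in the sequence for $(i,j)$ must contain $a_i$ and $b_j$. Every element outside $I_i\cup J_j$ must lie in at most $m/s$ terms of that sequence.

**Theorem 6.1.** *For all $q$, $k$, and $s$, there is a $w$ such that every $\mathbb F_q$-representable matroid with branch-width at most $k$ and span width greater than $w$ has an $s$-junction.*

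Fix a representation over $\mathbb F_q$. Recombining two cocircuits need not give a cocircuit, so we keep a certificate of connectivity with each solution. For distinct $a,b\in E$, a *channel from $a$ to $b$* is a pair $(c,r)$ of a scalar solution and an equation such that

$$\operatorname{supp}c\cap\operatorname{supp}r=\{a,b\}.$$

**Lemma 6.2.** *If $\operatorname{supp}c$ is a cocircuit containing distinct elements $a$ and $b$, then there is a channel $(c,r)$ from $a$ to $b$. Conversely, if $(c,r)$ is a channel from $a$ to $b$, then $\operatorname{supp}c$ contains a cocircuit through $a$ and $b$.*

*Proof.* If $\operatorname{supp}c$ is a cocircuit, its complement spans the kernel of the functional $c$. The vector $c_bv_a-c_av_b$ is in this kernel, which gives $r$.

Conversely, some scalar solution $c'$ has $c'_a\ne0$ and has as its support a cocircuit inside $\operatorname{supp}c$. It satisfies $r$, so $r_ac'_a+r_bc'_b=0$. Hence $c'_b\neq0$. □

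The *$X$-type* of a channel $(c,r)$ consists of the restriction of the functional $c$ to $\partial X$ and the vector $v(r|_X)\in\partial X$. There are at most $q^{2\lambda(X)}$ types. The type is determined by the entries of $c$ and $r$ on $X$, and also by their entries on $\bar X$.

**Lemma 6.3** (Splicing). *Let $(c,r)$ be a channel from $a$ to $b$ and $(c',r')$ a channel from $a'$ to $b'$, where $a,a'\in X$ and $b,b'\notin X$. If they have the same $X$-type, then*

$$(c|_X+c'|_{\bar X},\ r|_X+r'|_{\bar X})$$

*is a channel from $a$ to $b'$.*

*Proof.* The functional $c$ on $\langle X\rangle$ and the functional $c'$ on $\langle\bar X\rangle$ agree on the intersection, so they have a common extension to $V$. Also $v(r|_X)+v(r'|_{\bar X})=v(r')=0$. The two supports meet only in $a$ inside $X$, and only in $b'$ outside $X$. □

**Lemma 6.4.** *Suppose that the branch-width is at most $k$ and $\lambda(Y)\le k$. Let $\theta=1/(2s)$, and let $\mu$ be a probability distribution on $Y$ in which each element has mass at most $\theta$. Then $Y$ has disjoint subsets $I_1,\dots,I_s$ with $\mu(I_i)\ge\theta$ and $\lambda(I_i)\le(s+1)k$.*

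*Proof.* Fix a decomposition with $\lambda(X_t)\le k$ for all $t$. For $i=1,\dots,s$, let $t_i$ be a lowest node for which

$$I_i=(Y\cap X_{t_i})\setminus(X_{t_1}\cup\dots\cup X_{t_{i-1}})$$

has mass at least $\theta$. Since the tree is binary, $\mu(I_i)\le2\theta$. Before each step, the remaining mass is therefore at least $1-2\theta(s-1)>\theta$, so $t_i$ exists. Each $I_i$ is an intersection of at most $s+1$ sets with $\lambda\le k$. □

*Proof (of Theorem 6.1).* Let $\theta=1/(2s)$ and $\varepsilon=\theta s^{-1}q^{-2(s+2)k}$. Take $L$ from Theorem 5.1, and let $w=kL$.

A decomposition with $\lambda(X_t)\le k$ for all $t$ has a set $X=X_t$ with $\sigma(X)>kL$. A basis of $\partial X$ has at most $k$ vectors, so some $g\in\partial X$ has $|g|>L$. Theorem 5.1 gives a random scalar solution $c$ with $c(g)\neq0$. By passing to a summand that is nonzero on $g$, we may assume that its support is a cocircuit. As $g\in\partial X$, this cocircuit meets both $X$ and $\bar X$.

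Lemma 6.2 now gives a random channel $(c,r)$ from a random $a\in X$ to a random $b\in\bar X$. Call $\Pr[c_e\neq0]$ the *load* of $e$. All loads are at most $\varepsilon$. Condition on the most likely $X$-type, and call the resulting distribution $\mathcal C$. Its loads are at most $\varepsilon q^{2k}\le\theta$.

Apply Lemma 6.4 to the distribution of $a$ on $X$ and to the distribution of $b$ on $\bar X$. This gives sets $I_1,\dots,I_s\subseteq X$ and $J_1,\dots,J_s\subseteq\bar X$.

Fix $i$. Condition $\mathcal C$ on $a\in I_i$, and then on the most likely $I_i$-type. The loads are now at most

$$\varepsilon q^{2k}\cdot\theta^{-1}\cdot q^{2(s+1)k}=1/s.$$

Pick one channel of positive probability, and let $a_i$ be its end in $I_i$. By Lemma 6.3, we can overwrite the entries on $I_i$ of every channel in the distribution with those of the chosen one. We obtain a distribution $\mathcal C_i$ on channels from the fixed element $a_i$ to elements of $\bar X$, with load at most $1/s$ outside $I_i$. The entries on $\bar X$ have not changed, so neither has the $X$-type.

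Symmetrically, for each $j$ we obtain a distribution $\mathcal C'_j$ on channels from elements of $X$ to a fixed $b_j\in J_j$. It has the same $X$-type, and load at most $1/s$ outside $J_j$.

For a pair $(i,j)$, splice the part on $X$ of a sample from $\mathcal C_i$ with the part on $\bar X$ of a sample from $\mathcal C'_j$. The result is a random channel from $a_i$ to $b_j$ with load at most $1/s$ outside $I_i\cup J_j$. Lemma 6.2 turns it into a random cocircuit through $a_i$ and $b_j$ with the same bound. These bounds are rational linear constraints on the probabilities, so they have a rational solution. A common denominator $m$ gives the junction. □

## 7 From junctions and grids to hardness

This section proves the hardness part of Theorem 1.3.

**Theorem 7.1.** *Let $\mathcal A$ be as in Theorem 1.3, with unbounded span width. Then $\mathrm{LIST}(\mathcal A)$ is W[1]-hard. For $K=\mathbb Q$, lists of integers suffice.*

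We reduce from a variant of Grid Tiling [4] that we call GRID LABELING. Let $H$ be the $h\times h$ grid, where $h\ge2$ is the parameter, and let $E_u$ be the set of edges at the vertex $u$. Given sets $T_u\subseteq[n]^{E_u}$, we ask for a labeling of the edges by $[n]$ whose restriction to each $E_u$ is in $T_u$.

This problem is W[1]-hard by a reduction from $h$-CLIQUE on the vertex set $[n]$. At position $(i,j)$, require that the horizontal edges have a common label and that the vertical edges have a common label. These two labels must be equal if $i=j$, and adjacent in the graph otherwise.

Both reductions below encode data by a set $\Sigma\subseteq\Gamma_0$ of prescribed size. For finite $K$, let $\Gamma_0$ be the smallest space $K^{d}$ that is large enough. For $K=\mathbb Q$, let $\Gamma_0=\mathbb Q$ and $\Sigma=\{1,\dots,|\Sigma|\}$, and scale all scalar solutions to be integral.

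**Lemma 7.2.** *Suppose that $M(A)$ has a $2h^2$-junction. An instance of GRID LABELING with parameter $h$ can be transformed into an equivalent instance of $\mathrm{LIST}$ with matrix $A$ in time $C\cdot n^{O(1)}$, where $C$ is computable from $A$ and the junction.*

*Proof.* The grid is bipartite. Assign distinct terminals $e_u$ to its vertices, using terminals $a_i$ for one side and terminals $b_j$ for the other. For each edge $f=uu'$, the junction provides $m$ cocircuits through $e_u$ and $e_{u'}$. Let $c^{f,1},\dots,c^{f,m}$ be scalar solutions over $K$ with these supports.

An element $e$ lies in at most one of the sets $I_i,J_j$. The at most four edges at the corresponding vertex contribute at most $4m$ supports containing $e$. Each other edge contributes at most $m/(2h^2)$, and there are fewer than $2h^2$ edges. So $e$ lies in at most $5m$ supports.

Let $|\Sigma|=\lceil n^{1/m}\rceil$, and encode the labels injectively as strings in $\Sigma^m$. Let $\Gamma=\Gamma_0^{E(H)\times[m]}$. For $\xi\in\Sigma^{E(H)\times[m]}$, define

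$$x(\xi)_e=\big(c^{f,p}_e\,\xi_{f,p}\big)_{f,p}\in\Gamma .$$

Then $Ax(\xi)=0$. If $e$ is not one of the $e_u$, let $L_e$ consist of all values $x(\xi)_e$. For $e=e_u$, use only those $\xi$ whose strings on the edges of $E_u$ encode a member of $T_u$. The value $x(\xi)_e$ depends on at most $5m$ entries of $\xi$. Hence $|L_e|\le|\Sigma|^{5m}\le2^{5m}n^5$, and the lists can be computed in the stated time.

A valid labeling gives a solution $x(\xi)$ that respects the lists. Conversely, let $x$ be any solution that respects the lists. Its coordinate $(f,p)$ vanishes outside the cocircuit $\operatorname{supp}c^{f,p}$. It therefore equals $(c^{f,p}_e\xi_{f,p})_e$ for a single $\xi_{f,p}\in\Gamma_0$. For $f\in E_u$ we have $c^{f,p}_{e_u}\ne0$. So the list of $e_u$ forces the strings on $E_u$ to encode a member of $T_u$, and $\xi$ encodes a valid labeling. □

**Lemma 7.3.** *The conclusion of Lemma 7.2 also holds, with $C$ computable from $A$, if $M(A)$ has the cycle matroid of $H$ as a minor.*

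*Proof.* Write $E=E(H)\cup Z\cup D$, where the minor is obtained by contracting $Z$ and deleting $D$. The grid is 2-connected, so each $E_u$ is a cocircuit of the minor. Choose a scalar solution $c^u$ that vanishes on $Z$ and satisfies $\operatorname{supp}c^u\cap E(H)=E_u$.

Partition the vertices into four independent sets $U_1,\dots,U_4$ according to the parities of their two coordinates. Each graph $H-U_i$ is connected. So the scalar solutions of the minor that vanish on the edges of $H-U_i$ form a space of dimension

$$(h^2-1)-(h^2-|U_i|-1)=|U_i|.$$

The restrictions of the $c^u$ with $u\in U_i$ have disjoint supports, and hence form a basis of this space.

Let $|\Sigma|=n^4$, encode each $T_u$ injectively in $\Sigma$, and let $\Gamma=\Gamma_0^4$. For $\xi\in\Sigma^{V(H)}$, define the solution

$$x(\xi)_e=\Big(\sum_{u\in U_i}c^u_e\,\xi_u\Big)_{i\in[4]} .$$

For an edge $e=uu'$, this value depends only on $\xi_u$ and $\xi_{u'}$, and it determines both. Let $L_e$ consist of its values for those pairs that encode members of $T_u$ and $T_{u'}$ agreeing on $e$. For $e\in Z$, let $L_e=\{0\}$. For $e\in D$, let $L_e=\Gamma$ if $K$ is finite. If $K=\mathbb Q$, take instead all integer vectors with entries of absolute value at most $n^4\sum_u|c^u_e|$. For fixed $A$, all lists have size $O(n^{16})$.

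A valid labeling gives a solution $x(\xi)$ that respects the lists. Conversely, let $x$ be any solution that respects the lists. Its $i$-th coordinate vanishes on $Z$ and on the edges of $H-U_i$. On $E(H)$ it therefore equals $\sum_{u\in U_i}c^u\xi_u$ for some $\xi_u\in\Gamma_0$. The lists of the edges force the $\xi_u$ to encode members of the $T_u$ that agree on all edges. □

*Proof (of Theorem 7.1).* If $\mathcal A$ has unbounded branch-width, then Theorem 2.2 gives arbitrarily large grid minors. Otherwise, Theorem 6.1 gives $s$-junctions for every $s$. Both structures depend only on the matroid, so it does not matter that these theorems use a field that may differ from $K$.

Given $h$, enumerate the members of $\mathcal A$ together with all candidate minors and junctions, until Lemma 7.2 or Lemma 7.3 applies. The search ends after a time that depends only on $h$. The relevant lemma then completes a parameterized reduction.

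For $K=\mathbb Q$, the lists consist of integer vectors. Let $N\ge1$ bound the absolute values of their entries. Let $C'\geq1$ bound the $\ell_1$-norms of the rows of $A$, after scaling the rows to be integral. Replace each vector $(x_j)_j$ by the integer $\sum_jx_j(2C'N+1)^j$. This map is injective on the lists, and an equation holds after the replacement if and only if it held before. □

*Proof (of Theorem 1.3).* Combine Theorems 3.2, 4.1, and 7.1. □

*Proof (of Corollary 1.4).* Integers on the oriented edges of a graph $G$ have the form $p_u-p_v$ exactly when their signed sum along every cycle is zero. So the problem is $\mathrm{LIST}$ for a matrix whose rows are signed fundamental cycles, and $M(A)$ is the cycle matroid of $G$. This matroid is binary, so Theorem 1.3 applies.

We may evaluate span width over $\mathbb F_2$. The branch-width of cycle matroids is bounded exactly when the treewidth of the graphs is bounded. By Theorem 3.2, span width is therefore bounded exactly when treewidth is bounded and the cycle spaces are generated by cycles of bounded length.

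These two conditions imply bounded connected treewidth: Hamann and Weißauer [17] prove that it is at most $\operatorname{tw}(G)(\ell-2)$ if $G$ has a cycle and the cycles of length at most $\ell$ generate its cycle space. Conversely, bounded connected treewidth bounds the treewidth and the lengths of geodesic cycles [11], and geodesic cycles generate the cycle space. □

## 8 From lists to queries

We now prove Theorem 1.2. Let $K=\mathbb F_q$, and let $a$ bound the arity. We reduce higher arity to lists by extending the field, and we treat repeated relation symbols with the product construction of [16].

A query is *normal* if each variable occurs exactly once among its atoms, and no two atoms have the same symbol and the same tuple of vectors. Every finite database defines a normal query: take one atom with fresh variables for each tuple, and impose all linear dependencies between the entries. The *normal form* of $Q$ is the query defined in this way by $\mathbf D_Q$. Its solutions correspond bijectively to those of $Q$.

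Let $Q$ be normal, and let $e_{j,1},e_{j,2},\dots$ be the variables of its $j$-th atom. Let $K^+=\mathbb F_{q^a}$, with a basis $\alpha_1,\dots,\alpha_a$ over $K$. Define a matrix $A^+$ over $K^+$ by adding to $A$, for each atom $j$, a variable $z_j$ and the equation

$$x_{z_j}=\sum_i\alpha_i\,x_{e_{j,i}} .$$

The vector space of $A^+$ is $V\otimes K^+=\bigoplus_i\alpha_iV$.

**Lemma 8.1.** *If $A^+$ has span width at most $w$, where $w\ge1$, then row operations turn $Q$ into a query of treewidth at most $6a^2w^2$.*

*Proof.* Let $Y$ be a set of variables of $A^+$ with $\sigma(Y)\le w$. Take a set of at most $w$ variables that spans $\partial Y$, and replace each $z_j$ in it by the variables of atom $j$. This gives $S\subseteq E$ with $|S|\le aw$ and $\partial Y\subseteq\bigoplus_i\alpha_i\langle S\rangle$.

Let $X\subseteq E$ consist of the variables of the atoms $j$ with $z_j\in Y$. We claim that $\partial X\subseteq\langle S\rangle$ in $M(A)$.

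Fix an atom $j$, and sum $\alpha_iv_{e_{j,i}}$ over those $i$ for which $Y$ separates $e_{j,i}$ from $z_j$. By the new equation, this sum lies in $\partial Y$. Since $\bigoplus_i\alpha_iV$ is a direct sum, each of these vectors $v_{e_{j,i}}$ lies in $\langle S\rangle$. Hence $X$ and $Y\cap E$ differ only in elements spanned by $S$. Lemma 2.1 gives $\partial X\subseteq\partial(Y\cap E)+\langle S\rangle$, with both boundaries taken in $M(A)$. Finally, $\partial(Y\cap E)\subseteq V\cap\partial Y\subseteq\langle S\rangle$, which proves the claim.

Take a decomposition for $A^+$ with $\sigma\le w$ at every node. Restrict it to the leaves $z_j$, and replace each $z_j$ by a binary tree on the variables of atom $j$. By the claim, the result is a decomposition of $E$ with $\sigma\le aw$ at every node. Lemmas 3.3 and 3.4 give bags of size at most $6a^2w^2$ that support a spanning set of equations.

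In the subtree of each atom, enlarge every bag to the set of all variables of that atom. By the first property in Lemma 3.4, this is still a tree decomposition, and it now covers the atoms as well. □

An *endomorphism* of $Q$ is a linear map $\psi:V\to V$ that sends $\mathbf D_Q$ into itself. If $\psi$ is not bijective, then $\psi(\mathbf D_Q)$ defines an equivalent query of smaller dimension. Repeating this step, we can compute a *core* of $Q$: an equivalent normal query all of whose endomorphisms are bijective.

**Lemma 8.2.** *Let $Q$ be a normal query all of whose endomorphisms are bijective. For fixed $a$, an instance of $\mathrm{LIST}$ with matrix $A^+$ can be transformed in polynomial time into a database in which $Q$ holds exactly when the instance is solvable.*

*Proof.* View the space $\Gamma$ containing the lists as a space over $K$. For each atom $j$, let

$$T_j=\Big\{(x_i)_i\in\prod_iL_{e_{j,i}}:\ \sum_i\alpha_ix_i\in L_{z_j}\Big\}.$$

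These sets have polynomial size. The solutions of the instance correspond to the $K$-linear maps $\varphi:V\to\Gamma$ that send the tuple $(v_{e_{j,i}})_i$ into $T_j$ for every $j$.

Define a database on $V\oplus\Gamma$. For each atom $j$ and each $(x_i)_i\in T_j$, put the tuple $((v_{e_{j,i}},x_i))_i$ into the relation named by atom $j$.

If $\varphi$ solves the instance, then $(\mathrm{id},\varphi)$ is a solution of $Q$. Conversely, let $(\psi,\varphi)$ be a solution of $Q$. Then $\psi$ is an endomorphism, so it is bijective and permutes the atoms. Thus $(\mathrm{id},\varphi\psi^{-1})$ is a solution as well. The symbol and the first components of a tuple identify its atom $j$, so $\varphi\psi^{-1}$ solves the instance. □

*Proof (of Theorem 1.2).* The algorithm is Theorem 4.1. Suppose that the members of $\mathcal Q$ are not equivalent to queries of bounded treewidth. Let $\mathcal A^+$ consist of the matrices $A^+$ of their cores. This is a recursively enumerable class over the fixed field $K^+$, and by Lemma 8.1 it has unbounded span width. So $\mathrm{LIST}(\mathcal A^+)$ is W[1]-hard by Theorem 7.1.

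Given an instance of this problem, enumerate $\mathcal Q$ to find a query whose core yields the given matrix, and apply Lemma 8.2 to the core. As the query is equivalent to its core, this is a parameterized reduction to $\mathrm{EVAL}(\mathcal Q)$. □

For counting, the query itself takes the place of its core, as in the theorem of Dalmau and Jonsson [6] for queries without equations.

**Corollary 8.3.** *Let $\mathcal Q$ be as in Theorem 1.2, and assume $\mathrm{FPT}\ne\mathrm W[1]$. Counting the solutions of queries in $\mathcal Q$ is fixed-parameter tractable if and only if row operations turn their normal forms into queries of bounded treewidth.*

*Proof.* If the condition holds, find the equations and a tree decomposition by exhaustive search, and count by dynamic programming.

Otherwise, the matrices $A^+$ of the normal forms have unbounded span width by Lemma 8.1. Construct the database of Lemma 8.2 for a normal form. The proof of that lemma shows that the list instance is solvable exactly when there is a solution $(\psi,\varphi)$ with $\psi$ bijective. This is the case exactly when every atom is in the image of $\psi$.

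For each set $J$ of atoms, we can count the solutions in which $\psi$ maps all atoms into $J$, by replacing $T_j$ with $\emptyset$ for $j\notin J$. Inclusion–exclusion then gives the number of solutions with $\psi$ bijective. So a fixed-parameter counting algorithm would solve a W[1]-hard problem. □

## 9 Unbounded fields

The bound in Theorem 5.1 depends on $q$. We show that the size of the field also matters for the classification itself.

The *arithmetic Kakeya conjecture* of Katz and Tao (see [15, 21]) states the following. For every $\varepsilon>0$, there are pairwise nonproportional linear forms $\pi_0,\dots,\pi_m$ on $\mathbb Q^2$ such that $|\pi_0(S)|\le\max_{j\ge1}|\pi_j(S)|^{1+\varepsilon}$ for all finite $S\subseteq\mathbb Q^2$.

**Theorem 9.1.** *There is a computable sequence of matrices over growing finite fields, with unbounded span width, for which $\mathrm{LIST}$ is polynomial-time solvable. If the arithmetic Kakeya conjecture holds, there is also such a sequence over $\mathbb Q$, not necessarily computable.*

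Dvir, Kopparty, Saraf, and Sudan [13] proved that a subset of $\mathbb F_q^n$ containing a line in every direction has at least $(q/2)^n$ points. We turn this into a projection inequality by random projections and tensor powers, in the manner of Green and Ruzsa [15].

**Lemma 9.2.** *Let $q\ge4$, let $\Gamma=\mathbb F_q^d$, and let $S\subseteq\Gamma^2$ be nonempty. Suppose that $|\{x+\beta y:(x,y)\in S\}|\le N$ for every $\beta\in\mathbb F_q$. Then $Y=\{y:(x,y)\in S\}$ satisfies $|Y|^{1-1/\log_2q}\le N$.*

*Proof.* First let $|Y|\ge q$, and put $n=\lfloor\log_q|Y|\rfloor$. The set $Y$ contains $q^{n-1}$ pairwise nonproportional nonzero vectors. Their images under a uniformly random linear map $\Gamma\to\mathbb F_q^n$ are uniform and pairwise independent. So a given vector lies in the image of $Y$ with probability at least $1/q-1/(2q^2)$.

Consequently, there are $O_q(n)$ linear maps whose images of $Y$ cover $\mathbb F_q^n$. The images of all points $x+\beta y$ under these maps form a set of size $O_q(nN)$ with a line in every direction. Hence

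$$(|Y|/q)^{1-1/\log_2q}\le(q/2)^n=O_q(N\log|Y|).$$

For any $|Y|\ge2$, apply this bound to the $p$-th Cartesian power of $S$, take $p$-th roots, and let $p\to\infty$. The case $|Y|=1$ is trivial. □

*Proof (of Theorem 9.1).* For each $i\ge1$ we use pairwise nonproportional forms $\pi^i_0,\dots,\pi^i_{m_i}$ in two variables, with $m_i\ge2$, such that

$$|\pi^i_0(S)|\le\max_{j\ge1}|\pi^i_j(S)|^{\gamma_i},\qquad\gamma_i=(1-2^{-i})^{-1},$$

for all finite $S\subseteq\Gamma^2$. Note that $\prod_i\gamma_i<4$.

In the finite case, let $q_i=2^{2^i}$. By Lemma 9.2, we can take the form $y$ and the forms $x+\beta y$ with $\beta\in\mathbb F_{q_i}$. The first $h$ of these systems are all defined over $\mathbb F_{q_h}$. In the rational case, the conjecture supplies the forms. It extends from $\mathbb Q$ to $\mathbb Q^d$ by a generic linear projection.

Consider a rooted tree of height $h$ in which each node at height $i\ge1$ has $m_i$ children. A *labeling* assigns a value in $\Gamma$ to every node, subject to the following rule. For each node at height $i\ge1$ there is a pair $p\in\Gamma^2$ such that the node has value $\pi^i_0(p)$ and its $j$-th child has value $\pi^i_j(p)$.

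Let $A_h$ have one variable for each leaf, in left-to-right order, and one for the root. Its solutions are the restrictions of the labelings. The tree and the linear relations between its nodes can be recovered from $A_h$, up to scaling. Indeed, $m_1$ is the largest number of initial leaves that span a plane, the boundary of each group of $m_1$ leaves is the line of their parent, and so on upwards.

Suppose that the lists have size at most $N$. For each node, we compute the set of values it takes in labelings of its subtree that respect the lists of the leaves. At height $i$, this set has size at most $N^{\gamma_1\cdots\gamma_i}\le N^4$. The values of two children determine $p$, so at most $N^8$ candidates have to be checked at each node. At the root, we compare the computed set with the list. This solves the instance in polynomial time.

It remains to show that span width is unbounded. We claim that for every set $S$ of fewer than $2^h$ leaves, some scalar labeling vanishes on $S$ and has value 1 at the root. This is clear for $h=0$. For $h\ge1$, at most one child of the root has $2^{h-1}$ or more leaves of $S$ below it. Choose $p$ so that the root gets value 1 and this child, if it exists, gets value 0. Label its subtree with zeros, and apply induction and scaling in the other subtrees.

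The leaves determine the root, so every spanning set of equations contains an equation involving the root. By the claim, this equation involves at least $2^h$ leaves. Thus $\ell(A_h)>2^h$, and Lemma 3.3 completes the proof. □

## 10 Conclusions

Over a fixed finite field, we have classified the conjunctive queries of bounded arity with linear equations. Assuming $\mathrm{FPT}\ne\mathrm W[1]$, polynomial-time solvability and fixed-parameter tractability coincide, and local consistency solves every tractable class. For systems with lists, Theorems 1.3 and 3.2 give several descriptions of the boundary.

**Corollary 10.1.** *Let $\mathcal A$ be as in Theorem 1.3, and assume $\mathrm{FPT}\ne\mathrm W[1]$. The following are equivalent.*

1. *$\mathrm{LIST}(\mathcal A)$ is polynomial-time solvable.*
2. *$\mathrm{LIST}(\mathcal A)$ is fixed-parameter tractable.*
3. *$\mathcal A$ has bounded span width.*
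4. *$\mathcal A$ has bounded branch-width, and its row spaces are spanned by equations with a bounded number of variables.*
5. *The members of $\mathcal A$ are row-equivalent to matrices of bounded treewidth.*

The main remaining question concerns arbitrary rational matrices. By Theorem 9.1, span width is not the right measure there if the arithmetic Kakeya conjecture is true. A second question is whether atoms of unbounded arity can be included, which would require a common generalization of span width and submodular width [19]. Finally, our reductions give only weak quantitative bounds. It would be interesting to know how the best possible exponent grows with span width over a fixed field.
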